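\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\CC}{{\bf C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Invariant tori without a twist condition]{Invariant tori for single thermostats\\ without a twist condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Butler states that a real-analytic, well-behaved hamiltonian with one degree of freedom, weakly coupled to any of four standard single thermostats, has a positive measure set of invariant tori at all but finitely many temperatures. This note gives a short proof, common to the four thermostats, in which no twist condition has to be verified. The reason is that an analytic family of area-preserving maps $\id+\varepsilon R+O(\varepsilon^2)$ has a positive measure set of invariant circles near any centre of $R$, for every small $\varepsilon$.
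\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A thermostat is a deterministic substitute for a heat bath. It modifies Hamilton's equations so that they preserve an extension of the Gibbs distribution at a temperature $T=1/\beta$, in the hope that time averages will reproduce canonical averages. The best known example is due to Nos\'e and Hoover \cite{Nose,Hoover}:
\[
\dot q=H_p,\qquad \dot p=-H_q-\varepsilon\xi p,\qquad \dot\xi=\varepsilon\,(pH_p-T).
\]
It is called a \emph{single} thermostat because it adds just one variable, $\xi$. A positive measure set of invariant tori rules out ergodicity, and so defeats the purpose of the thermostat.

Let $\Sigma=\R$ or $\T^1$. A singly thermostated hamiltonian is a vector field $Y_\varepsilon=X_H+\varepsilon\mathcal T$ on $T^*\Sigma\times\R$, where $\mathcal T$ depends on $\beta$ and $\varepsilon$ measures the coupling. The subject of this note is the following theorem. The thermostats in it are written out in \S\ref{sec:st}, and the hypothesis on $H$ is recalled in Definition~\ref{def:wb}.

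\begin{theorem}[Butler {\cite[Theorem 1.1]{Butler}}]\label{thm:main}
Suppose that $H:T^*\Sigma\to\R$ is real-analytic and well-behaved, and that $\mathcal T$ is the thermostat of
\begin{enumerate}
\item Nos\'e and Hoover;
\item Tapias, Bravetti and Sanders \cite{TBS};
\item Watanabe and Kobayashi \cite{WK}; or
\item Hoover, Sprott and Hoover \cite{HSH}.
\end{enumerate}
Then there is a function $E:(0,\infty)\to[0,\infty)$ with finitely many zeros such that $Y_\varepsilon$ has a positive measure set of invariant tori whenever $0\le\varepsilon<E(\beta)$. In cases (1), (2) and (4), $E$ has no zeros.
\end{theorem}

Legoll, Luskin and Moeckel \cite{LLM1,LLM2} treat the Nos\'e--Hoover harmonic oscillator by applying Moser's twist theorem to a return map. For other hamiltonians their method needs the averaged system to have a non-constant period. Watanabe and Kobayashi \cite{WK} find a first integral of the averaged system for their thermostats. Butler \cite{Butler} computes this integral for general $H$ and then argues, one thermostat at a time, that the period cannot be constant. In the harder cases this involves continuing the averaged system to a critical level of $H$ and using properties of isochronous potentials. His later paper \cite{Butler2} deals with typical integrable systems with several degrees of freedom.

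The proof given here does not ask whether the period is constant. It has two parts: any centre of the averaged system produces invariant tori (Theorem~\ref{thm:centre}), and a centre exists (Lemma~\ref{lem:exists}). All the non-isochronicity arguments of \cite{Butler} are replaced by one local statement about power series, Lemma~\ref{lem:family}. The return map is read off directly from the equations of motion, so the averaging transformation, the isotopies, the suspension and the index computation of \cite{Butler} are not needed either. The only substantial result quoted is the classical small twist theorem. The first integral is taken from the papers above, and the idea of following the temperature through the Reeb graph of $H$ is taken from \cite{Butler}.

Lemma~\ref{lem:family} says that an analytic family of elliptic fixed points either has twist of some order or is linearizable. For a single Diophantine frequency this alternative goes back to R\"ussmann \cite{Russmann}; see \cite{FK} for Herman's smooth counterpart and \cite{GvS} for a recent treatment of degenerate tori. Results of that kind give only almost every $\varepsilon$. To reach every $\varepsilon$, the frequency is made complex, as in \cite{Arnold61,CM}. The fixed point then becomes hyperbolic and majorants suffice, as in \cite{Moser56}. The maximum principle brings the estimate back to the real axis. P\'erez-Marco \cite{PM} uses it in a similar way for families with a fixed frequency.

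The note is arranged as follows: \S\ref{sec:st} puts the four thermostats in a common form; \S\ref{sec:prelim} recalls the level sets of $H$ and the twist theorem; \S\ref{sec:weak} obtains invariant tori from a centre; \S\ref{sec:eq} finds a centre and proves Theorem~\ref{thm:main}.

\section{Single Thermostats}\label{sec:st}

From now on, \emph{analytic} means real-analytic. Each of the four thermostats has the well-known form (cf.\ \cite{KBB,Ramshaw})
\begin{equation}\label{eq:thermostat}
\mathcal T=-\lambda(\xi)\,V+\zeta(\xi)\,C\,\partial_\xi,
\qquad C=\D H(V)-T\dv V,
\end{equation}
where $V$ is a vector field on $T^*\Sigma$. The data, together with the energy $K$ of the thermostat, are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & V & \lambda & \zeta & K\\ \hline
(1) & p\,\partial_p & \xi & 1 & \xi^2/2\\
(2) & p\,\partial_p & \tanh\xi & 1 & \ln\cosh\xi\\
(3) & p^k\,\partial_p & \xi^{2j+1} & (2T)^j j!\sum_{s=0}^{j}(\beta\xi^2/2)^s/s! & \xi^2/2\\
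(4) & q\,\partial_q+\mu p^3\,\partial_p & \xi^3 & 1 & \xi^4/4
\end{array}
\]
with $k\ge1$ odd, $j\ge0$ an integer and $\mu\ge0$. Thermostat (4) contains $q\,\partial_q$, so it is defined only when $\Sigma=\R$.

In every case $\zeta>0$, the function $\lambda$ has the sign of $\xi$, and $\dv V$ is a non-zero, non-negative, even polynomial in $p$. In cases (1), (2) and (4), $\dv V\ge1$. Finally $\lambda=K'\zeta-T\zeta'$, so that
\[
\dv\bigl(e^{-\beta(H+K)}\,\mathcal T\bigr)
=\beta e^{-\beta(H+K)}\,C\,(\lambda+T\zeta'-K'\zeta)=0 .
\]
Thus $Y_\varepsilon$ preserves the volume form $\Omega=e^{-\beta(H+K)}\,\D q\wedge\D p\wedge\D\xi$ for every $\varepsilon$.

\section{Preliminary Materials}\label{sec:prelim}

\begin{definition}\label{def:wb}
A hamiltonian $H:T^*\Sigma\to\R$ is \emph{well-behaved} if it is a proper Morse function with finitely many critical points and no local maxima, and $\iint p^{2j}e^{-\beta H}\,\D q\,\D p<\infty$ for all integers $j\ge0$ and all $\beta>0$.
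\end{definition}

The definition in \cite{Butler} imposes a further condition on the moments, which will not be used. Since $H$ is proper and $e^{-\beta H}$ is integrable, $H\to+\infty$ at infinity.

The level sets of $H$ are described by its Reeb graph \cite[Chapter 2]{BF}. A \emph{vertex} is a connected component of a level set that contains a critical point. It is either a local minimum or a union of saddles and separatrices. The complement of the vertices consists of finitely many annuli, the \emph{edges}. Each edge is swept out by periodic orbits $\gamma_h\subset H^{-1}(h)$ of $X_H$, where $h_-<h<h_+\le\infty$. An edge adjacent to a vertex is an \emph{upper} or a \emph{lower} edge of it, according as $H$ is larger or smaller on the edge than on the vertex.

Three properties of this graph will be used. It is a tree, because every $\gamma_h$ separates $T^*\Sigma$. Every vertex has an upper edge, because there are no local maxima. There is one unbounded edge for each end of $T^*\Sigma$, hence one if $\Sigma=\R$ and two if $\Sigma=\T^1$.

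The small twist theorem is due to Moser \cite{Moser62}, \cite[Theorem 2.11]{Moser73}. For the measure of the invariant set see P\"oschel \cite{Poschel} and, for maps, Shang \cite{Shang}.

\begin{theorem}[Small twist theorem]\label{thm:twist}
Fix $\alpha\in\R$ and an integer $n\ge1$. Let
\[
(\theta,J)\longmapsto\bigl(\theta+\alpha+\delta^n\nu(J),\,J\bigr)+O(\delta^{n+1})
\]
be analytic in $(\theta,J,\delta)$ near $\T^1\times[J_1,J_2]\times\{0\}$, and exact symplectic with respect to $\D J\wedge\D\theta$ for $\delta>0$. If $\nu$ is not constant, then for all sufficiently small $\delta>0$ the map has a positive measure set of invariant circles.
\end{theorem}

In both applications below, the map is the restriction to an annulus of an area-preserving map of a disc, so it is exact.

\section{Weakly Coupled Single Thermostats}\label{sec:weak}

Let $H$ be analytic and well-behaved, let $\mathcal T$ be as in \eqref{eq:thermostat}, and fix $T>0$.

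\subsection{Averaging}\label{sec:avg}

Let $\D t=\D s/|\nabla H|$ be the element of time along $\gamma_h$, where $s$ is arc length. On each edge define the analytic functions
\[
A(h)=\oint_{\gamma_h}\D H(V)\,\D t,\qquad c(h)=\oint_{\gamma_h}C\,\D t .
\]
The first is the flux of $V$ across $\gamma_h$ in the direction of increasing $H$. The area element is $\D h\,\D t$, so the divergence theorem gives
\begin{equation}\label{eq:A}
A'=\oint_{\gamma_h}\dv V\,\D t\ge0,\qquad c=A-TA' .
\end{equation}

\begin{definition}
A point $h_0$ of an edge is a \emph{stable equilibrium} if $A(h_0)>0$ and $c$ changes sign from negative to positive at $h_0$.
\end{definition}

Recall that a \emph{centre} of a planar vector field is an isolated zero with a punctured neighbourhood that is filled by closed orbits.

\begin{lemma}\label{lem:return}
Let $h_0$ be a stable equilibrium. Near $\gamma_{h_0}\times\{0\}$, the field $Y_\varepsilon$ has a return map $f_\varepsilon=\id+\varepsilon R+O(\varepsilon^2)$ that preserves an area form $\omega_\varepsilon$. Both are analytic in $(h,\xi,\varepsilon)$ near $(h_0,0,0)$, and $R$ has a centre at $(h_0,0)$.
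\end{lemma}

\begin{proof}
Take an analytic arc transverse to $\gamma_{h_0}$, parametrized by $h$, and let $S$ be its product with a small $\xi$-interval about $0$. The return map to $S$ is analytic, equals the identity when $\varepsilon=0$, and preserves $\omega_\varepsilon=(\iota_{Y_\varepsilon}\Omega)|_S$. Integrating $\dot H=-\varepsilon\lambda\,\D H(V)$ and $\dot\xi=\varepsilon\zeta C$ over one return gives
\[
R=-\lambda(\xi)A(h)\,\partial_h+\zeta(\xi)c(h)\,\partial_\xi .
\]
This field has an isolated zero at $(h_0,0)$, and its first integral $\int_{h_0}^h c/A+\int_0^\xi\lambda/\zeta$ has a strict local minimum there.
\end{proof}

\subsection{Families of elliptic fixed points}\label{sec:family}

\begin{lemma}\label{lem:family}
Let $f_\alpha(z)=e^{i\alpha}z+O(|z|^2)$ be area-preserving maps of $\CC=\R^2$, analytic in $(z,\alpha)$ near $(0,0)\in\R^2\times\R$. For all sufficiently small $\alpha\ne0$, the map $f_\alpha$ has a positive measure set of invariant circles.
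\end{lemma}

\begin{proof}
Write $z=re^{i\theta}$ and use the coordinates $x=(\ln r,\theta)$. The area form is $r^2\,\D\ln r\wedge\D\theta$, and the rotation by $\alpha$ is the translation $\tau(x)=x+(0,\alpha)$. Expanding $\log\bigl(f_\alpha(z)/(e^{i\alpha}z)\bigr)$ gives
\[
f_\alpha=\tau+F,\qquad F=\sum_{j\ge1}\sum_m F_{jm}(\alpha)\,r^je^{im\theta}.
\]
The inner sums are finite, and $F$ is holomorphic for $|r|$ small, $|\im\theta|\le3$ and $\alpha$ in a complex disc $D=\{|\alpha|\le\rho\}$ with $0<\rho\le1$. In every series below, the coefficient of each power of $r$ is a trigonometric polynomial in $\theta$, meromorphic in $\alpha\in D$ and real for real $\alpha$. A \emph{pole} of a series is a pole in $D$ of one of its coefficients. A prime denotes $\partial_\theta$, and $\mean{\cdot}$ is the mean over $\theta$.

\medskip\noindent
\emph{Step 1: either there is twist, or there is a formal linearization.}
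This is Birkhoff's normalization. Start with $g_1=f_\alpha$, and suppose that $f_\alpha$ has been conjugated to an area-preserving map
\[
g_n=\tau+r^n\bigl(a(\theta),b(\theta)\bigr)+O(r^{n+1}).
\]
Preservation of area gives $(n+2)a+b'=0$. Write $b=\sum b_me^{im\theta}$ and put
\begin{equation}\label{eq:uv}
v=\sum_{m\ne0}\frac{b_m\,e^{im\theta}}{e^{im\alpha}-1},\qquad u=-\frac{v'}{n+2}.
\end{equation}
The vector field $r^n(u,v)$ preserves area, and $(u,v)\circ\tau-(u,v)=(a,b-\mean b)$. Its time-one map $\chi_n$ therefore gives an area-preserving map
\[
g_{n+1}=\chi_n^{-1}\circ g_n\circ\chi_n=\tau+r^n(0,\mean b)+O(r^{n+1}).
\]

Suppose that $\mean b$ is not identically zero in $\alpha$. Only finitely many meromorphic functions enter the fields that generate $\chi_1,\dots,\chi_n$. So for every small real $\alpha\ne0$ these maps are defined and $\mean b\ne0$. In the variable $J=r^2/\delta^2\in[1,2]$, the map $g_{n+1}$ satisfies the hypotheses of Theorem~\ref{thm:twist} with $\nu=\mean b\,J^{n/2}$, and the lemma follows.

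If $\mean b\equiv0$, pass to $n+1$. It remains to treat the case where this goes on forever. Then the formal map $\Phi=\chi_1\circ\chi_2\circ\cdots$ satisfies $f_\alpha\circ\Phi=\Phi\circ\tau$.

\medskip\noindent
\emph{Step 2: $\Phi$ has no poles.}
Assume that $\chi_1,\dots,\chi_{n-1}$, and hence $g_n$, have no poles. The formal map $\chi=\chi_n\circ\chi_{n+1}\circ\cdots=\id+r^n(u,v)+O(r^{n+1})$ satisfies $g_n\circ\chi=\chi\circ\tau$, that is,
\[
(g_n-\tau)\circ\chi=(\chi-\id)\circ\tau-(\chi-\id).
\]
The right side has mean zero. If $B=r^nb+O(r^{n+1})$ is the second component of $g_n-\tau$, then Taylor's formula gives
\[
0=\mean{B\circ\chi}=\mean B+r^{2n}\mean{nbu+b'v}+O(r^{2n+1}).
\]
Since $B$ has no poles, neither has $\mean{nbu+b'v}=-\frac{2n+2}{n+2}\mean{bv'}$. Now
\[
\mean{bv'}=\sum_{m\ne0}\frac{im\,b_mb_{-m}}{e^{im\alpha}-1}.
\]
The zeros of the denominators are real and simple. At a real point $\alpha_0\in D$ the residue of this sum is $\sum|b_m(\alpha_0)|^2$, taken over those $m\ne0$ with $e^{im\alpha_0}=1$. The residue is zero, so each of these $b_m(\alpha_0)$ is zero. By \eqref{eq:uv}, $v$, $u$ and $\chi_n$ have no poles, which completes the induction.

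\medskip\noindent
\emph{Step 3: convergence.}
The formal map $N=\id+\mean{\Phi-\id}$ commutes with all rotations and has no poles. After replacing $\Phi$ by $\Phi\circ N^{-1}$, one has $\Phi=\id+\phi$ with $\phi=\sum_{n\ge1}r^n\phi_n(\theta)$ and $\mean\phi=0$. In terms of the components $\phi^{(1)},\phi^{(2)}$ of $\phi$, the conjugacy equation is
\begin{equation}\label{eq:conj}
\phi\circ\tau-\phi=\sum_{j\ge1}\sum_m F_{jm}\,r^je^{im\theta}\exp\bigl(j\phi^{(1)}+im\phi^{(2)}\bigr).
\end{equation}
The coefficient of $r^n$ on the right involves only $\phi_1,\dots,\phi_{n-1}$.

Use the submultiplicative norm $\|\sum w_me^{im\theta}\|=\sum|w_m|e^{|m|}$, where $|\cdot|$ is the maximum norm for vectors. By Cauchy's estimates there is an $M>0$ such that
\[
\sum_{j,m}|F_{jm}|\,r^je^{j+2|m|}\le Mr\qquad(0\le r\le1/M,\ \alpha\in D).
\]
Let $\alpha\in D$ be non-real. Then $|e^{im\alpha}-1|\ge1-e^{-|\im\alpha|}\ge|\im\alpha|/2$ for all $m\ne0$. Put $r=|\im\alpha|/(2M)$ and $s_n=\sum_{j\le n}\|\phi_j\|r^j$. If $s_{n-1}\le1$, then \eqref{eq:conj} gives $s_n\le2Mr/|\im\alpha|=1$. As $s_0=0$, it follows that
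\[
\|\phi_n\|\le\bigl(2M/|\im\alpha|\bigr)^n\qquad\text{for all }n.
\]

On the circle $|\alpha|=\rho$ one has $|\rho^2-\alpha^2|=2\rho\,|\im\alpha|$. By Step 2, $(\rho^2-\alpha^2)^n\phi_n$ is holomorphic on $D$, so the maximum principle gives
\[
|\rho^2-\alpha^2|^n\,\|\phi_n\|\le(4M\rho)^n\qquad\text{for all }\alpha\in D .
\]
Hence, for each real $\alpha$ with $|\alpha|<\rho$, the series $\Phi$ converges for small $r$ to an analytic conjugacy between $\tau$ and $f_\alpha$. Invariant circles then fill a punctured neighbourhood of $0$.
\end{proof}

\subsection{Centres of the averaged system}\label{sec:centre}

\begin{theorem}\label{thm:centre}
Let $f_\varepsilon=\id+\varepsilon R+O(\varepsilon^2)$ preserve an area form $\omega_\varepsilon$, where both are analytic in $(x,\varepsilon)$ near $(0,0)\in\R^2\times\R$. If $R$ has a centre at $0$, then $f_\varepsilon$ has a positive measure set of invariant circles for all sufficiently small $\varepsilon\ge0$.
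\end{theorem}

\begin{proof}
The case $\varepsilon=0$ is trivial. If $\omega_\varepsilon=w_\varepsilon\,\D x_1\wedge\D x_2$, replace $x_2$ by $\int_0^{x_2}w_\varepsilon\,\D x_2$. This keeps the hypotheses and makes the area form standard. The field $R$ is then hamiltonian, so on a punctured neighbourhood of $0$ it has analytic angle-action variables \cite[\S50]{ArnoldBook}. In these,
\[
R=\nu(J)\,\partial_\theta,\qquad f_\varepsilon(\theta,J)=(\theta+\varepsilon\nu(J),J)+O(\varepsilon^2).
\]
If $\nu$ is not constant, Theorem~\ref{thm:twist} applies with $\delta=\varepsilon$, $n=1$ and $\alpha=0$.

Otherwise $\nu$ is a non-zero constant and the flow $\psi_t$ of $R$ has period $t_0=2\pi/|\nu|$. Let $L=DR(0)$. The local diffeomorphism $\int_0^{t_0}e^{-tL}\psi_t\,\D t$ conjugates $\psi_t$ to $e^{tL}$, so $L$ has the eigenvalues $\pm i\nu$. The implicit function theorem, applied to $(f_\varepsilon-\id)/\varepsilon$, gives a fixed point of $f_\varepsilon$ that is analytic in $\varepsilon$. Move it to the origin.

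Now $Df_\varepsilon(0)=I+\varepsilon L_\varepsilon$ with $L_0=L$. The eigenvalues of $L$ are simple and non-real, so a linear change of coordinates, analytic in $\varepsilon$, turns $L_\varepsilon$ into multiplication by a complex number $i\nu+O(\varepsilon)$. Since $Df_\varepsilon(0)$ has determinant $1$, it is the rotation by an angle $\alpha=\nu\varepsilon+O(\varepsilon^2)$. Take $\alpha$ as the parameter and apply Lemma~\ref{lem:family}.
\end{proof}

\begin{corollary}\label{cor:tori}
If there is a stable equilibrium, then $Y_\varepsilon$ has a positive measure set of invariant tori for all sufficiently small $\varepsilon\ge0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:centre} to the return map of Lemma~\ref{lem:return}. The orbits through an invariant circle form an invariant torus. The union of these tori has positive measure by Fubini's theorem in a flow box.
\end{proof}

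\begin{remark}
The tori that come from Theorem~\ref{thm:twist} are Diophantine. In the linearizable case of Lemma~\ref{lem:family} the tori fill an open set and share one rotation number, which may be rational.
\end{remark}

\section{Equilibria of the Four Thermostats}\label{sec:eq}

Write $A(h_-)$ for the limit of the monotone function $A$ at the bottom of an edge. It is $0$ if the edge starts at a local minimum.

\begin{definition}\label{def:exc}
The temperature $T$ is \emph{exceptional} if, on some edge, $A(h_-)>0$ and $c(h)\to0$ as $h\searrow h_-$.
\end{definition}

By \eqref{eq:A}, such a $T$ is the limit of $A/A'$ at $h_-$. As $A$ does not depend on $T$, each edge contributes at most one exceptional temperature. In cases (1), (2) and (4) there are none: $A'$ is at least the period of $\gamma_h$, which tends to infinity at a vertex containing a saddle.

\begin{lemma}\label{lem:exists}
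If $T$ is not exceptional, then there is a stable equilibrium.
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $A\ge c$ and $(Ae^{-\beta h})'=-\beta ce^{-\beta h}$. Hence, for $h_-\le h_0<h_1<h_+$,
\begin{equation}\label{eq:pos}
c\ge0\text{ on }(h_0,h_1]\ \text{ and }\ c(h_1)>0\quad\Longrightarrow\quad A(h_0)>0 .
\end{equation}
So it is enough to find a point where $c$ changes sign from negative to positive. Suppose that there is none. Call an edge \emph{hot} if $c>0$ somewhere on it, and \emph{cold} otherwise. Since $c$ is analytic, on a hot edge it is non-negative below any point where it is positive. By \eqref{eq:pos}, $A(h_-)>0$ on a hot edge.

\begin{claim}\label{cl:top}
Every unbounded edge is hot.
\end{claim}

For large $h$, $A(h)$ is the integral of $\dv V$ over the disc bounded by $\gamma_h$ if $\Sigma=\R$. If $\Sigma=\T^1$, it is the integral over the region between $\gamma_h$ and the circle $p=0$, on which $V$ vanishes. So $A(h)>0$. On a cold edge, $Ae^{-\beta h}$ is non-decreasing and $A'\ge\beta A$, so $A'e^{-\beta h}$ would stay above a positive constant for large $h$. This is impossible, because
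\[
\int_{h_-}^\infty A'e^{-\beta h}\,\D h\le\iint e^{-\beta H}\dv V\,\D q\,\D p<\infty .
\]

\begin{claim}\label{cl:vertex}
If all upper edges of a vertex $\sigma$ are hot, then $\sigma$ has a hot lower edge.
\end{claim}

Since $A(h_-)>0$ on the upper edges, $\sigma$ is not a local minimum. Moreover, $\dv V$ vanishes at every saddle in $\sigma$; otherwise $A'\to\infty$ and $c\to-\infty$ on an upper edge whose orbits approach that saddle. Thus $C$ vanishes at these saddles. They are non-degenerate, so $C/|\nabla H|$ is bounded near $\sigma$, and the level arcs within distance $\eta$ of them have length $O(\eta)$.

It follows that on each edge adjacent to $\sigma$, the integral $c=\oint C\,\D s/|\nabla H|$ tends to the same integral over the separatrices that border the edge. Every separatrix borders one upper edge and one lower edge. So the limits of $c$ on the upper edges have the same sum as the limits on the lower edges. The former are non-negative, and they are non-zero because $T$ is not exceptional. Hence one of the latter is positive, which proves the claim.

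\medskip
Now start on an unbounded edge and descend along hot edges until a vertex $\sigma$ with no hot lower edge is reached. By Claim~\ref{cl:vertex}, $\sigma$ has a cold upper edge. Ascend along it, and continue upwards to an unbounded edge. The graph is a tree, so this is not the starting edge. If $\Sigma=\R$, that is a contradiction.

If $\Sigma=\T^1$, the descent and the ascent make up the unique path between the two ends, and $\sigma$ is its lowest vertex. Of the two edges of this path at $\sigma$, the one towards the starting end is hot and the other is cold. Starting from the other end gives the opposite conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E(\beta)=0$ if $T=1/\beta$ is exceptional. This happens for finitely many $\beta$, and for none in cases (1), (2) and (4). For every other $\beta$, Lemma~\ref{lem:exists} and Corollary~\ref{cor:tori} supply $E(\beta)>0$.
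\end{proof}

\begin{remark}
One might try to avoid Lemma~\ref{lem:family} by showing that the singularity of $A$ at a saddle is incompatible with a constant period. In case (3) there need not be a singularity. Take $V=p^3\partial_p$ and the well-behaved hamiltonian $H=qp+(q^4+p^4)/4$, which has a saddle at the level $0$. With $(q,p)=\sqrt y\,(\cos\theta,\sin\theta)$ one has $H=P(\theta)y+Q(\theta)y^2$, where $P$ is odd and $Q>0$ is even. For $h>0$ the orbit $\gamma_h$ is a graph $y=y(\theta)$, and the roots of $Qy^2+Py-h$ are $y(\theta)$ and $-y(-\theta)$. Therefore
\[
A(h)=\frac34\int_0^{2\pi}y(\theta)^2\sin^2\theta\,\D\theta
=\frac38\int_0^{2\pi}\Bigl(\frac{P^2}{Q^2}+\frac{2h}{Q}\Bigr)\sin^2\theta\,\D\theta
\]
is affine in $h$, and $R$ extends analytically across the saddle level.
\end{remark}

\end{document}
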